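\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Topological Dimension and Stability of the Intersections of Fractional Brownian Motions in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $k$ independent $d$-dimensional fractional Brownian motions with Hurst parameter $H$. Assume that $d$ is large and $Hd\geq1$, so that their ranges have zero volume. We prove that the ranges share an embedded $m$-dimensional cube when
\[
Hd\leq\frac{k+m}{k+m-1}-d^{-1/15},
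\]
and that the constant $\frac{k+m}{k+m-1}$ is sharp. In particular, if $Hd=c\in(1,2)$ and $1/(c-1)$ is not an integer, a single range has topological dimension $\lfloor 1/(c-1)\rfloor$ for large $d$. We also show that independence can be dropped. If $Hd\leq2-d^{-1/15}$, \emph{any} two paths from a set of full measure have translates that intersect stably. If $Hd\leq\frac{16}{9}-d^{-1/15}$, no translation is needed, so two fractional Brownian motions intersect under every coupling.

\textbf{Mathematics Subject Classification MSC2020:} 60G22, 60G17, 28A80, 54F45.
\end{abstract}

\section{Introduction}

Let $B=\{B_t,t\geq0\}$ be a fractional Brownian motion in $\R^d$ with Hurst parameter $H\in(0,1)$. Thus $B$ is a continuous centered Gaussian process with $B_0=0$, whose coordinates are independent and have increments of variance $|t-t'|^{2H}$. Fix $T>0$, take copies $B^1,\dots,B^k$ of $B$, and write $R_i=B^i([0,T])$. This paper is about the set
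\[
R_1\cap\dots\cap R_k .
\]

The size of this set is well understood when the copies are independent. For $H=1/2$ it was analyzed through local times by Geman, Horowitz and Rosen \cite{GHR}. For general $H$, Nualart and Ortiz-Latorre \cite{NO} proved that two paths have an intersection local time in $L^2$ exactly when $Hd<2$. Wu and Xiao \cite{WX} obtained its regularity and the Hausdorff dimension of the intersection, which is $2/H-d$ for $1<Hd<2$. Large deviations are studied in \cite{CLRS}. Points of multiplicity $n$ exist exactly when $Hd<n/(n-1)$; for the critical case see Talagrand \cite{Ta} and Dalang, Lee, Mueller and Xiao \cite{DLMX}.

These results leave two basic questions unanswered. The first concerns the shape of the intersection. When $Hd\geq1$ each range has zero volume (see \cite{DMX} for $Hd=1$). Is the intersection then a dust, or can the paths have a whole arc in common? For the double points of planar Brownian motion this question appears among the open problems listed by M\"orters and Peres \cite{MP}. The second question is whether the paths meet because they are independent, or because of a property that each one has separately. Benjamini and Kozma \cite{BK} showed that two random walks in $\Z^4$, which do meet when independent, can be coupled so as to be disjoint with positive probability. They asked what happens in $\Z^3$.

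Our aim is to answer both questions for fractional Brownian motion in high dimension. An \emph{$m$-cube} is a homeomorphic image of $[0,1]^m$, so a $0$-cube is a point and a $1$-cube is an arc. The symbol $\dim$ denotes topological dimension. A \emph{perturbation} of a path $\omega\in C([0,T];\R^d)$ is a path $\widetilde\omega=\varphi\circ(\omega+g)$, where
\[
\varphi-\mathrm{Id}\ \text{ is }d^{-1/2}\text{-Lipschitz on }\R^d,\qquad |g(t)-g(t')|\leq|t-t'|^H .
\]
We say that $\omega_1,\dots,\omega_k$ \emph{share an $m$-cube stably} if there is $\eta>0$ with the following property: for all perturbations $\widetilde\omega_i$ of $\omega_i$ with $|\widetilde\omega_i(0)-\omega_i(0)|<\eta$, the set $\bigcap_i\widetilde\omega_i((0,T])$ contains an $m$-cube. The perturbations may depend on the paths in any way. Below, $d_0$ is an absolute constant.

\begin{theorem}\label{T1}
Let $k,m\geq1$ and $n=k+m$, and let $B^1,\dots,B^k$ be independent.
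\begin{enumerate}
\item[$(i)$] If $d\geq d_0$ and $1\leq Hd\leq\frac n{n-1}-d^{-1/15}$, then almost surely $R_1\cap\dots\cap R_k$ contains an $m$-cube. Moreover, the paths share an $m$-cube stably.
\item[$(ii)$] If $n\geq3$ and $Hd>\frac n{n-1}$, with $d$ arbitrary, then almost surely
\[
\dim(R_1\cap\dots\cap R_k)\leq m-1 .
\]
\end{enumerate}
The first assertion of $(i)$, and $(ii)$, also hold for the set of points that a single path visits at $k$ or more times in $[0,T]$.
\end{theorem}

\begin{theorem}\label{T2}
Let $d\geq d_0$ and $1\leq Hd\leq2$. There is a Borel set $\Omega_0\subset C([0,T];\R^d)$, of full measure for the law of $B$, such that the following holds for all $k\geq2$, $m\geq0$ and all $\omega_1,\dots,\omega_k\in\Omega_0$. Put $n=k+m$.
\begin{enumerate}
\item[$(i)$] If $Hd\leq\frac n{n-1}-d^{-1/15}$, there are $x_1,\dots,x_k\in\R^d$ such that the paths $x_1+\omega_1,\dots,x_k+\omega_k$ share an $m$-cube stably.
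\item[$(ii)$] If $Hd\leq\big(\frac{2n}{2n-1}\big)^2-d^{-1/15}$, then $\omega_1,\dots,\omega_k$ themselves share an $m$-cube stably.
\end{enumerate}
\end{theorem}

Theorem \ref{T1} determines the topological dimension. Let $H=c/d$, where $c>1$ and $1/(c-1)$ is not an integer. For all large $d$ and all $k\geq2$, almost surely
\[
\dim R_1=\max\Big\{1,\Big\lfloor\frac1{c-1}\Big\rfloor\Big\},\qquad
\dim\bigcap_{i\leq k}R_i=\max\Big\{0,\Big\lfloor\frac1{c-1}\Big\rfloor+1-k\Big\}.
\]
So the threshold $c=2$ of \cite{NO} is the first of an infinite sequence. The intersection of two independent paths is totally disconnected for $c>3/2$, contains an arc for $c<3/2$, contains a disc for $c<4/3$, and so on. At $H=1/d$ the range is a curve of zero volume that contains a cube of dimension $\lfloor d^{1/15}\rfloor$.

Theorem \ref{T2} applies under every coupling, since it only involves the marginal laws. For $k=2$ and $m=0$, part $(i)$ shows that $R_1-R_2$ has interior points when $Hd\leq2-d^{-1/15}$, whatever the joint law. The constant $2$ is sharp: for $Hd>2$, H\"older continuity gives $R_1-R_2$ Hausdorff dimension at most $2/H<d$. Part $(ii)$ shows that for $Hd\leq16/9-d^{-1/15}$ no coupling prevents two paths from meeting at positive times.

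We have not computed $d_0$ or optimized the exponent $1/15$, and we do not know whether $16/9$ can be replaced by $2$. The constructions require $H\leq2/d$ with $d$ large, so they do not address the Brownian cases of the questions in \cite{MP} and \cite{BK}.

The proofs rest on a deterministic gap lemma (Lemma \ref{LGap}) for a notion of thickness suited to high dimension. Forcing an intersection by a separate condition on each set is an idea of Newhouse \cite{Ne}; see also the recurrence criterion of Moreira and Yoccoz \cite{MY} and the gap lemma in $\R^d$ of Yavicoli \cite{Ya}. Our condition tests a limited number of directions at a time, and it holds for sets of Hausdorff dimension just above $d/2$. The construction of the cube borrows from Lebesgue's brick tilings, from Jung's bound on the circumradius, and from Assouad's embedding of snowflakes \cite{As}. Theorem \ref{T1}$(ii)$ adapts Hurewicz's classical argument on maps that raise dimension. The closest probabilistic result we know is that of Ding, Gwynne and Zhuang \cite{DGZ}, who found paths of thick points for log-correlated fields in high dimension.

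Section 2 contains the proofs of Theorem \ref{T1}$(i)$ and Theorem \ref{T2}, and Section 3 that of Theorem \ref{T1}$(ii)$. The gap lemma and the Gaussian estimates are in the Appendix.

\section{Intersections of the Paths, Case $Hd<n/(n-1)$}

In this section and in the Appendix, $d\geq d_0$ and $1\leq Hd\leq2$. The constants $c,C$ and those implied by $O(\cdot)$ are absolute, and $d_0$ is enlarged finitely many times without mention. Set
\begin{gather*}
\eps=d^{-1/15},\qquad a=\eps^2,\qquad\lambda=e^{-a},\qquad\sigma=(1-\lambda^2)^{1/2},\\
\delta=\eps^5,\qquad N=\lfloor\exp(\eps^{-3})\rfloor,\qquad\beta=2(Hd)^{-1/2}-\eps^{3/2}.
\end{gather*}
Note that $\sigma^2\leq2a$, $\sigma=\sqrt2\,\eps\,(1+O(\eps^2))$ and $1\leq\beta\leq2$.

We call a compact set $K\subset\R^d$ \emph{thick at $(z_0,r)$} if there are sets $Z_0=\{z_0\},Z_1,Z_2,\dots$ in $\R^d$ with two properties. First, $\sup_{z\in Z_j}\dist(z,K)\to0$. Second, for every $j$, every $z\in Z_j$ and all unit vectors $e,y_1,\dots,y_N$, some point of $Z_{j+1}$ has the form $z+r\lambda^j(\alpha e+w)$, where
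\begin{equation}\label{thick}
\beta a\leq\alpha\leq3a,\qquad\big||w|-\sigma\big|\leq\delta,\qquad\max_{i\leq N}|\langle w,y_i\rangle|\leq\delta .
\end{equation}
In words, one can always advance a little in a prescribed direction, at the price of a larger step $w$ that is almost orthogonal to $N$ prescribed vectors. By Lemma \ref{LGap}, sets that are thick at nearby points, with the same $r$, share a cube. We now look for thick pieces of the range of $B$.

\medskip\noindent\textbf{Decomposition into scales.}
We use a representation of the type introduced by Takenaka \cite{Tak}. Let $W$ be an $\R^d$-valued white noise on $\R\times(0,\infty)$ with independent coordinates and control measure $H(1-2H)\zeta^{2H-2}dx\,d\zeta$. For $0\leq\ell<\ell'<\infty$ put
\[
X_{\ell,\ell'}(t)=W\big(\{(x,\zeta):\ell<\zeta\leq\ell',\ x\leq t<x+\zeta\}\big).
\]
Then
\begin{align}
\E|X_{\ell,\ell'}(t)|^2&=\tfrac d2(1-2H)(\ell'^{\,2H}-\ell^{2H}),\label{var}\\
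\E|X_{\ell,\ell'}(t)-X_{\ell,\ell'}(t')|^2&=2dH(1-2H)\int_\ell^{\ell'}\min\{|t-t'|,\zeta\}\,\zeta^{2H-2}d\zeta .\label{inc}
\end{align}
The increments make sense for $\ell'=\infty$ as well. For $\ell=0$ and $\ell'=\infty$ the right side of (\ref{inc}) equals $d|t-t'|^{2H}$, so we may take $B$ to be the continuous version of $X_{0,\infty}(t)-X_{0,\infty}(0)$. The restrictions of $X_{\ell,\ell'}$ to sets of times at mutual distance at least $\ell'$ are independent.

Define
\[
L=e^{a/H},\qquad\ell_j=L^{-j},\qquad r_j=\big(\tfrac d2(1-2H)\big)^{1/2}\ell_j^H=r_0\lambda^j,\qquad X_{j+1}=X_{\ell_{j+1},\ell_j}.
\]
Thus $\eps^2d/2\leq\log L\leq\eps^2d$. By (\ref{var}), $\E|X_{0,\ell_j}(t)|^2=r_j^2$ and $\E|X_{j+1}(t)|^2=\sigma^2r_j^2$. By (\ref{inc}), for every $\ell'\leq\infty$,
\begin{equation}\label{coarse}
\E|X_{\ell_j,\ell'}(t)-X_{\ell_j,\ell'}(t')|^2\leq\frac{10}d\,\frac{|t-t'|}{\ell_j}\,r_j^2 .
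\end{equation}
If $Z$ has independent, identically distributed centered Gaussian coordinates and $\E|Z|^2\leq v^2$, Gaussian concentration gives
\begin{equation}\label{tail}
\Prob\big(|Z|>(1+y)v\big)\leq e^{-dy^2/2},\qquad y>0 .
\end{equation}

\medskip\noindent\textbf{A tree of times.}
Let $P=N^2$, $D=\lceil\eps^{-2}\rceil$ and $b=\big\lfloor\frac12(L/4P)^{1/(D+1)}\big\rfloor$. Let $\Theta$ be the set of numbers
\begin{equation}\label{theta}
\frac p{2P}+\frac1L\sum_{i=1}^D\nu_i(2b)^i,\qquad p\in\{0,\dots,P-1\},\quad\nu_i\in\{0,\dots,b-1\}.
\end{equation}
The numbers with a given $p$ form a \emph{block}. Each block has diameter at most $1/(4P)$, and distinct blocks are at least $1/(4P)$ apart. If two elements of a block differ and $i$ is the largest index at which their digits differ, their distance is at least $(2b)^i/(2L)\geq b^i/L$. Hence $\Theta\subset[0,1/2]$, its points are at least $2/L$ apart, and $\#\Theta\leq L$.

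A \emph{vertex} is a pair $(t,j)$ with $t>0$ and $j\geq0$. Its \emph{children} are the vertices $(t+\theta\ell_j,j+1)$, $\theta\in\Theta$. All its descendants have times in $[t,t+\ell_j]$. The \emph{center} of $(t,j)$ is
\[
z_{t,j}=B_t-X_{0,\ell_j}(t).
\]
Split $X_{j+1}=Y_{j+1}+U_{j+1}$, where $Y_{j+1}=X_{\ell_{j+1},\ell_j/4P}$ and $U_{j+1}=X_{\ell_j/4P,\ell_j}$. The values of $Y_{j+1}$ on different blocks of children of a vertex are independent. The other part is small:
\begin{equation}\label{U}
\E|U_{j+1}(t)|^2\leq2H\log(4P)\,r_j^2=O(\eps^{12})\,r_j^2 .
\end{equation}

We say that a process $X$ is \emph{flat below $(t,j)$} if
\[
|X(t'')-X(t')|\leq\eps^64^{-h}r_j
\]
whenever $h\geq0$, the vertex $(t',j+h)$ is $(t,j)$ or one of its descendants, and $(t'',j+h+1)$ is a child of $(t',j+h)$. A vertex $(t,j)$ is \emph{regular} if, for each child $(t',j+1)$, we have $|U_{j+1}(t')|\leq\eps^{11/2}r_j$ and $X_{j+1}$ is flat below $(t',j+1)$.

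Fix an $\eps^6$-net $\mathcal N$ of the unit sphere with at most $(3\eps^{-6})^d$ points. A child $(t',j+1)$ \emph{serves} a tuple $(e,y_1,\dots,y_N)\in\mathcal N^{N+1}$ if $Y_{j+1}(t')=r_j(\alpha e+w)$ for some $\alpha,w$ satisfying (\ref{thick}) with $\delta/2$ in place of $\delta$. Every vertex is declared $0$-good. A vertex is $(h+1)$-good if it is regular and every tuple is served by an $h$-good child. It is \emph{good} if it is $h$-good for all $h$. These conditions become stronger as $h$ grows, and there are finitely many children. So a good vertex is regular, and each tuple is served by one of its good children.

Finally, $(t,q)$ is a \emph{seed} if it is good and $X_{\ell_q,\infty}$ is flat below it. By Lemma \ref{LGood}, every vertex is a seed with probability at least $1-2e^{-d}$.

\medskip\noindent\textbf{Seeds give thick sets.}
We only use seeds $(t,q)$ with $t=2i\ell_q$, where $1\leq i\leq2/\eps$ is an integer. By (\ref{tail}), the probability that $|X_{0,\ell_j}(t')|>(1+j)r_j$ for some descendant $(t',j)$ of such a vertex is at most $L^je^{-dj^2/2}$. By the Borel--Cantelli lemma we may therefore assume that, for each of these countably many vertices,
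\begin{equation}\label{conv}
\max_{(t',j)\text{ descendant}}|B_{t'}-z_{t',j}|\longrightarrow0\qquad(j\to\infty).
\end{equation}

\smallskip\noindent\emph{Claim. Let $(t,q)$ be such a seed, with $t+\ell_q\leq T$. For every perturbation $\widetilde B=\varphi\circ(B+g)$, the set $\widetilde B([t,t+\ell_q])$ is thick at $(\widetilde z,r_q)$, for a point $\widetilde z$ such that}
\begin{equation}\label{root}
|\widetilde z-\widetilde B_0-z_{t,q}|\leq\eps^6(r_q+|z_{t,q}|).
\end{equation}

To see this, put $\widetilde z_{t',j}=\varphi(z_{t',j}+g(t'))$ and $\widetilde z=\widetilde z_{t,q}$. Since $\ell_j^H=O(d^{-1/2})r_j$, $(2i)^H\leq2$ and $d^{-1/2}=\eps^{15/2}$, we get (\ref{root}). Let $Z_h$ consist of the points $\widetilde z_{t',q+h}$ for which $(t',q+h)$ is joined to $(t,q)$ by a line of descent made of good vertices. The first property of thickness follows from (\ref{conv}).

For the second, let $(t',j)$ be one of these vertices and let $(t'',j+1)$ be a child. Then
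\begin{align*}
z_{t'',j+1}-z_{t',j}={}&Y_{j+1}(t'')+U_{j+1}(t'')+\sum_{i=q+1}^{j}\big(X_i(t'')-X_i(t')\big)\\
&+X_{\ell_q,\infty}(t'')-X_{\ell_q,\infty}(t').
\end{align*}
By regularity along the line of descent and the definition of a seed, the terms after the first have total norm at most
\[
\eps^{11/2}r_j+\eps^6\sum_{i=q}^j4^{-(j-i)}r_i=O(\eps^{11/2})r_j .
\]
Passing from $z$ to $\widetilde z$ changes the difference by $O(d^{-1/2})(r_j+|z_{t'',j+1}-z_{t',j}|)$. Now let unit vectors $e,y_1,\dots,y_N$ be given. Approximate them within $\eps^6$ by a tuple from $\mathcal N$, and take a good child that serves this tuple. All the errors are $O(\eps^{11/2})$, hence smaller than $\delta/2$ in total. So $(\widetilde z_{t'',j+1}-\widetilde z_{t',j})/r_j$ has the form $\alpha e+w$ required in (\ref{thick}). This proves the Claim.

\medskip\noindent\textbf{Seeds near the origin.}
Write $z_q=z_{2\ell_q,q}$, so that
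\[
z_q=\big(X_{\ell_q,\infty}(2\ell_q)-X_{\ell_q,\infty}(0)\big)-X_{0,\ell_q}(0).
\]
Let $S_q$ be the event that $(2\ell_q,q)$ is a seed, and define
\[
E_q=S_q\cap\{|z_q|\leq(1+\eps^2)r_q\},\qquad E'_q=S_q\cap\{|z_q|\leq r_q/4\}.
\]
By (\ref{coarse}), $\E|z_q|^2\leq(1+20/d)r_q^2$, and (\ref{tail}) gives $\Prob(E_q)\geq1-\eps/4$. The vector $X_{0,\ell_q}(0)$ is a nondegenerate Gaussian vector. It involves a part of the noise that enters neither $S_q$ nor the other term of $z_q$. Hence $\Prob(E'_q)>0$.

The map $W\mapsto L^HW(L^{-1}\,\cdot\,)$ preserves the law of $W$ and shifts the index $q$ by one. It is mixing, because a compact subset of $\R\times(0,\infty)$ is disjoint from all its distant dilates. So the ergodic theorem applies to the sequences $(E_q)$ and $(E'_q)$, and also jointly to independent copies of them.

It remains to check the numerical hypothesis of Lemma \ref{LGap}. Put $\kappa=1-1/n$. If $1\leq Hd\leq\gamma-\eps$ with $\gamma\leq2$, convexity gives $2(Hd)^{-1/2}\geq2\gamma^{-1/2}+\eps/3$. We apply this with $\gamma=1/\kappa=\frac n{n-1}$ and with $\gamma=4/(1+\kappa)^2=(\frac{2n}{2n-1})^2$. It follows that $\beta\geq\rho+\kappa/\rho+\eps/10$ in each of the two cases
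\begin{align}
&Hd\leq\tfrac n{n-1}-\eps,&&\rho=\sqrt\kappa;\label{caseA}\\
&Hd\leq\big(\tfrac{2n}{2n-1}\big)^2-\eps,&&\rho=1+3\eps^2.\label{caseB}
\end{align}
In both cases $\rho\geq1/2$. Also $n\leq2/\eps$, because $1\leq Hd\leq\frac n{n-1}-\eps$.

\medskip

\begin{proof}[Proof of Theorem \ref{T1}$(i)$]
Build $B^1,\dots,B^k$ from independent noises. Almost surely there is $q$ with $3\ell_q\leq T$ such that $E'_q$ holds for all $k$ of them. Take $\eta=r_q/8$. By the Claim, for all perturbations with $|\widetilde B^i_0|<\eta$, the sets $\widetilde B^i([2\ell_q,3\ell_q])$ are thick at points $(\widetilde z^i,r_q)$ with $|\widetilde z^i|\leq r_q/2$. Lemma \ref{LGap}, with (\ref{caseA}), provides a common $m$-cube.

For a single path, use the vertices $(2i\ell_q,q)$, $1\leq i\leq k$. By (\ref{coarse}), their centers differ from $z_q$ by vectors of second moment at most $20kr_q^2/d$. So, with probability at least $1/2$, all $k$ vertices are seeds and their centers lie within $r_q/2$ of $z_q$. By ergodicity this happens for arbitrarily large $q$. The Claim, with no perturbation and $\widetilde z=z_{2i\ell_q,q}$, and Lemma \ref{LGap} give an $m$-cube in the images of the $k$ disjoint intervals $[2i\ell_q,(2i+1)\ell_q]$.
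\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Almost surely, (\ref{conv}) holds and the set of $q$ for which $E_q$ occurs has density at least $1-\eps/4$. This event concerns the restriction of $B$ to $[0,T]$ and countably many Gaussian variables, which together take values in a Polish space. It contains a $\sigma$-compact set of probability one, on which we may also require the linear identities among these variables used above. Let $\Omega_0$ be the projection of this set on $C([0,T];\R^d)$. Then $\Omega_0$ is $\sigma$-compact and has full measure.

Let $\omega_1,\dots,\omega_k\in\Omega_0$, and choose for each $\omega_i$ values of the Gaussian variables that lie above it. Since $k\leq2/\eps$, any $k$ sets of integers of density at least $1-\eps/4$ have infinite intersection. So there is $q$ with $3\ell_q\leq T$ such that $E_q$ holds for all $k$ paths. Let $z_q^1,\dots,z_q^k$ be the corresponding centers, and put $\eta=\eps^2r_q$.

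For $(i)$, take $x_i=-z_q^i$. A perturbation $\widetilde\omega_i$ of $x_i+\omega_i$ is also a perturbation of $\omega_i$. If $|\widetilde\omega_i(0)-x_i|<\eta$, then (\ref{root}) gives $|\widetilde z^i|\leq r_q/2$. We conclude by Lemma \ref{LGap} and (\ref{caseA}).

For $(ii)$, if $|\widetilde\omega_i(0)|<\eta$, then (\ref{root}) gives $|\widetilde z^i|\leq(1+3\eps^2)r_q$. We conclude by Lemma \ref{LGap} and (\ref{caseB}).
\end{proof}

\section{Intersections of the Paths, Case $Hd>n/(n-1)$}

Here $d$ and $H$ are otherwise arbitrary. We use two facts about separable metric spaces \cite[Chapters II and III]{HW}. A countable union of closed sets of dimension at most $0$ has dimension at most $0$. A union of $m$ arbitrary sets of dimension at most $0$ has dimension at most $m-1$.

\medskip

\begin{proof}[Proof of Theorem \ref{T1}$(ii)$]
Call $(i,t)$ a \emph{visit} to the point $B^i_t$. Choose $H'<H$ with $H'd>n/(n-1)$. The paths are almost surely $H'$-H\"older continuous. We first recall why, almost surely,
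\begin{enumerate}
\item[(a)] no point has $n$ distinct visits at positive times;
\item[(b)] if $t\in[0,T]$ is a dyadic multiple of $T$, the point $B^i_t$ has no visit at a positive time other than $(i,t)$.
\end{enumerate}
For (a), it suffices to confine the $n$ times to fixed compact subintervals of $(0,T]$, disjoint when they belong to the same path. The $n-1$ successive differences of the positions then have a uniformly bounded joint density. Cover the set of times by $O(h^{-n})$ boxes of side $h$. If the H\"older constants are at most $A$, a coincidence inside a box forces the differences at its corner to be $O(Ah^{H'})$. The probability that this happens in some box is $O(h^{-n+H'd(n-1)})$, which tends to $0$. For (b), the same argument with one free time gives $O(h^{-1+H'd})$. In this paragraph the implied constants may depend on everything except $h$.

Let $\mathcal C=\{1,\dots,k\}\times\{0,1\}^{\mathbb N}$, a compact space of dimension $0$. Define $F:\mathcal C\to\R^d$ by $F(i,\xi)=B^i_{\pi(\xi)}$, where $\pi(\xi)=T\sum_{l\geq1}\xi_l2^{-l}$. Every point has at most $n-1$ preimages under $F$. Indeed, by (b) the origin has $k\leq n-1$, and a point visited at a positive dyadic time has at most $2\leq n-1$. For all other points, preimages correspond bijectively to visits, and (a) applies. Therefore
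\[
R_1\cap\dots\cap R_k\subset\bigcup_{p=k}^{n-1}V_p,\qquad V_p=\{y:\#F^{-1}(y)=p\}.
\]
There are $m$ sets in this union, so it is enough to show that $\dim V_p\leq0$.

The set $V_p$ is covered by the countably many relatively closed sets
\[
V=V_p\cap F(C_1)\cap\dots\cap F(C_p),
\]
where $C_1,\dots,C_p$ are disjoint clopen subsets of $\mathcal C$. Each point of $V$ has exactly one preimage in $C_1$. Since $F|_{C_1}$ is a closed map, its restriction to $C_1\cap F^{-1}(V)$ is a homeomorphism onto $V$. Hence $\dim V\leq0$, and so $\dim V_p\leq0$.

For a single path, take $\mathcal C=\{0,1\}^{\mathbb N}$. The points visited at least $k$ times again lie in $V_k\cup\dots\cup V_{n-1}$.
\end{proof}

\section{Appendix}

We keep the notation of Section 2. The first two lemmas are deterministic. On $\R^m$ we use the supremum norm.

\begin{lemma}\label{LBrick}
Let $k\geq1$ and $m\geq0$. There are functions $\chi_{i,\nu}:\R^m\to[0,1]$, for $1\leq i\leq k$ and $\nu\in\Z^m$, with the following properties.
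\begin{enumerate}
\item[$(a)$] For every $x$ and $i$ there is $\nu$ with $\chi_{i,\nu}(x)=1$.
\item[$(b)$] At every $x$, at most $k+m$ of the functions are nonzero.
\item[$(c)$] Each $\chi_{i,\nu}$ is $k2^{m+2}$-Lipschitz. The set where it is positive has diameter at most $2$ and lies in $\nu+[-1,3]^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=0$ take $k$ functions equal to $1$. Let $m\geq1$ and $\eta=1/(k2^{m+2})$. Let $\chi:\R\to[0,1]$ equal $1$ on $[0,1]$, vanish outside $(-\eta,1+\eta)$, and be linear on the two remaining intervals. For each $p\leq m$, assign distinct offsets $o_p\in4\eta\Z\cap[0,1)$ to the $k2^{p-1}$ elements of $\{1,\dots,k\}\times(\Z/2\Z)^{p-1}$. Define
\[
\chi_{i,\nu}(x)=\min_{p\leq m}\chi\big(x_p-\nu_p-o_p(i,\nu_1,\dots,\nu_{p-1}\bmod2)\big).
\]
Property $(c)$ is clear, and $(a)$ follows by choosing $\nu_1,\dots,\nu_m$ in turn.

For $(b)$, fix $x$. Call $(i,\nu_1,\dots,\nu_p)$ active if the first $p$ terms in the minimum are positive. There are $k$ active strings with $p=0$. An active string with $p-1$ digits has one or two active extensions. It has two only if $\dist(x_p-o_p,\Z)<\eta$ for its offset $o_p$, and then the two new digits have opposite parities. By induction, distinct active strings have distinct reductions $(i,\nu\bmod2)$, hence distinct offsets. Distinct offsets are at least $4\eta$ apart modulo $1$. So at each step at most one string has two extensions, and there are at most $k+m$ active strings at the end.
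\end{proof}

\begin{lemma}[Gap lemma]\label{LGap}
Let $k\geq1$, $m\geq0$ and $2\leq n=k+m\leq2/\eps$. Put $\kappa=1-1/n$, and let $\rho\in[1/2,2]$ satisfy
\[
\beta\geq\rho+\frac\kappa\rho+\frac\eps{10}.
\]
Suppose that $K_i$ is thick at $(z^i,r)$ for $1\leq i\leq k$, and that $z^1,\dots,z^k$ lie in a closed ball of radius $\rho r$. Then $K_1\cap\dots\cap K_k$ contains an $m$-cube.
\end{lemma}

\begin{proof}
Let $Z_j^i$ be the sets given by the thickness of $K_i$, and in this proof write $r_j=r\lambda^j$. Put
\[
\Lambda=nk2^{m+4},\qquad M=\lceil8\Lambda/\delta\rceil,\qquad J=\lceil\eps^{-3}\rceil .
\]
Then $\log M=O(1/\eps)$.

\emph{Step 1: bricks.} For $j\geq1$, a \emph{brick} $Q$ of generation $j$ and color $i$ is a triple $(j,i,\nu)$ such that the function $\chi_Q(x)=\chi_{i,\nu}(M^jx)$ is positive on a nonempty subset $S_Q$ of $[0,1]^m$. Fix a point $x_Q\in S_Q$. Let $\mathcal Q_j$ be the finite set of bricks of generation $j$, and let $\psi_Q=\chi_Q/\sum_{Q'\in\mathcal Q_j}\chi_{Q'}$. The denominator lies between $1$ and $n$, and Lemma \ref{LBrick} gives
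\begin{equation}\label{psi}
\sum_{Q\in\mathcal Q_j}|\psi_Q(x)-\psi_Q(y)|\leq\Lambda M^j|x-y| .
\end{equation}
Say that $Q\in\mathcal Q_h$ is \emph{close} to $Q'\in\mathcal Q_j$ if $j-J\leq h\leq j$ and $\dist(S_Q,S_{Q'})\leq2M^{1-h}$. By Lemma \ref{LBrick}$(c)$, the number of bricks close to a given one is at most
\[
(J+1)k(4M+7)^m=\exp(O(\eps^{-2}))\leq N/2 .
\]

\emph{Step 2: construction.} We define maps $f_j:[0,1]^m\to\R^d$ such that
\begin{equation}\label{ind}
\text{for all $x$ and $i$ there is $z\in Z_j^i$ with }|f_j(x)-z|\leq\rho r_j .
\end{equation}
Let $f_0$ be constant, equal to the center of the ball in the hypothesis. The next maps will have the form
\begin{equation}\label{fj}
f_j=f_{j-1}+r_{j-1}\sum_{Q\in\mathcal Q_j}\psi_Qw_Q,\qquad\eps\leq|w_Q|\leq2\eps .
\end{equation}
By (\ref{psi}), $f_j$ is then Lipschitz with constant $2\Lambda r_{j-1}M^j$. By the choice of $M$,
\begin{equation}\label{osc}
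|f_j(x)-f_j(y)|\leq\delta r_j\qquad\text{if }|x-y|\leq2M^{-j-1}.
\end{equation}

Suppose that $f_{j-1}$ has been constructed. For each $Q\in\mathcal Q_j$ of color $i$, use (\ref{ind}) to choose $z_Q\in Z^i_{j-1}$ with
\[
f_{j-1}(x_Q)-z_Q=r_{j-1}\theta_Qe_Q,\qquad0\leq\theta_Q\leq\rho,\quad|e_Q|=1 .
\]
Now treat the bricks $Q\in\mathcal Q_j$ one at a time. By thickness there is
\[
z'_Q=z_Q+r_{j-1}(\alpha_Qe_Q+w_Q)\in Z^i_j
\]
satisfying (\ref{thick}) for the following test vectors:
\begin{itemize}
\item $e_{Q'}$, for all $Q'\in\mathcal Q_j$ close to $Q$, including $Q$ itself;
\item $w_{Q'}/|w_{Q'}|$, for all previously treated bricks $Q'$, of any generation, that are close to $Q$.
\end{itemize}
There are at most $N$ of them. Define $f_j$ by (\ref{fj}).

To verify (\ref{ind}), fix $x$ and $i$, and take $Q\in\mathcal Q_j$ of color $i$ with $\chi_Q(x)=1$. Then $\psi_Q(x)$ is the largest of the weights $\psi_{Q'}(x)$, and $\psi_Q(x)\geq1/n$. Put
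\[
v=w_Q-\sum_{Q'\in\mathcal Q_j}\psi_{Q'}(x)w_{Q'} .
\]
The bricks that appear here are close to each other, and the absolute values of the coefficients add up to at most $2$. Therefore $|\langle v,e_Q\rangle|\leq2\delta$, and
\[
|v|^2=\sigma^2\Big(1-2\psi_Q(x)+\sum_{Q'}\psi_{Q'}(x)^2\Big)+O(\delta)\leq\sigma^2(1-\psi_Q(x))+O(\delta)\leq2a\kappa+O(\delta).
\]
By (\ref{osc}), the vector $(z'_Q-f_j(x))/r_{j-1}$ is within $\delta$ of $(\alpha_Q-\theta_Q)e_Q+v$. Moreover $|\alpha_Q-\theta_Q|\leq\max\{\rho-\beta a,3a\}=\rho-\beta a$. Hence
\begin{align*}
\frac{|z'_Q-f_j(x)|^2}{r_{j-1}^2}&\leq(\rho-\beta a)^2+2a\kappa+O(\delta)=\rho^2-2a(\beta\rho-\kappa)+O(\eps^4)\\
&\leq(1-2a)\rho^2-\frac{\eps^3}{10}+O(\eps^4)\leq\lambda^2\rho^2 .
\end{align*}
This is (\ref{ind}). The maps $f_j$ converge uniformly to a continuous map $f$. By (\ref{ind}) and the first property of thickness, $f$ takes its values in $K_1\cap\dots\cap K_k$.

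\emph{Step 3: $f$ is injective.} Let $x\neq y$, and choose $j\geq1$ with $2M^{-j}<|x-y|\leq2M^{1-j}$. Take $Q\in\mathcal Q_j$ with $\psi_Q(x)\geq1/n$. Then $\psi_Q(y)=0$. Put $\widehat w=w_Q/|w_Q|$, and expand $\langle f(x)-f(y),\widehat w\rangle$ by means of (\ref{fj}).

The brick $Q$ contributes $r_{j-1}\psi_Q(x)|w_Q|\geq r_{j-1}\eps^2/2$. By (\ref{osc}), the generations up to $j-2$ contribute at most $\delta r_{j-2}$ in absolute value. Next, let $Q'\neq Q$ be a brick of a generation between $j-1$ and $j+J$ with $x\in S_{Q'}$ or $y\in S_{Q'}$. Whichever of $Q,Q'$ was treated first is close to the other, so $|\langle w_{Q'},\widehat w\rangle|\leq2\delta$. These bricks contribute at most
\[
4\delta\sum_{h\geq j-1}r_{h-1}=O(\delta/a)\,r_{j-1}=O(\eps^3)\,r_{j-1}.
\]
The later generations contribute $O(\lambda^J/a)r_{j-1}=O(\eps^{-2}e^{-1/\eps})r_{j-1}$. Altogether $|f(x)-f(y)|\geq r_{j-1}\eps^2/4>0$. So $f$ is a homeomorphism of $[0,1]^m$ onto its image.
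\end{proof}

The next lemma uses two standard facts about finite centered Gaussian families; see \cite[Chapter 2]{AT}. By the Sudakov--Fernique inequality, $\E\max G\leq\E\max G'$ if $\E(G_p-G_q)^2\leq\E(G'_p-G'_q)^2$ for all $p,q$. By the Borell--TIS inequality, $\Prob(|\max G-\E\max G|>y)\leq2e^{-y^2/2v^2}$ if all variances are at most $v^2$.

\begin{lemma}\label{LServe}
Fix a vertex $(t,j)$, a block of its children, and a tuple $(e,y_1,\dots,y_N)\in\mathcal N^{N+1}$. The child in the block that maximizes $\langle Y_{j+1},e\rangle$ serves the tuple with probability at least $3/4$.
\end{lemma}

\begin{proof}
Index the block by the digits $\nu=(\nu_1,\dots,\nu_D)$ in (\ref{theta}), and let $t_\nu$ be the corresponding times. Put $G'_\nu=\langle Y_{j+1}(t_\nu),e\rangle/r_j$ and $\alpha=\max_\nu G'_\nu$. By (\ref{U}), each coordinate of $Y_{j+1}/r_j$ has variance
\[
v^2=\frac{\sigma^2-O(\eps^{12})}d\leq\frac{2a}d=2\eps^{17}.
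\]
Since the block has at most $L$ elements, $\E\alpha\leq v\sqrt{2\log L}\leq2a(Hd)^{-1/2}\leq2a$.

For a lower bound, let $i$ be the largest index at which $\nu$ and $\nu'$ differ. Then $b^i\ell_{j+1}\leq|t_\nu-t_{\nu'}|\leq\ell_j/4P$. Keeping only $\zeta\leq|t_\nu-t_{\nu'}|$ in (\ref{inc}), we get
\[
\E(G'_\nu-G'_{\nu'})^2\geq\frac{2H(1-2H)\ell_{j+1}^{2H}}{r_j^2}\,i\log b=2i\tau^2,\qquad\tau^2=\frac{2H\lambda^2\log b}d .
\]
Let $G_\nu=\tau\sum_{l=1}^D\xi_{(\nu_l,\dots,\nu_D)}$, where the $\xi$'s are independent standard normal variables. Then $\E(G_\nu-G_{\nu'})^2=2i\tau^2$. The maximum of $b$ independent standard normal variables has mean at least $\sqrt{2\log b}-C$. Choosing $\nu_D,\dots,\nu_1$ greedily, in this order, and applying the Sudakov--Fernique inequality, we obtain
\[
\E\alpha\geq D\tau\big(\sqrt{2\log b}-C\big)=2\lambda\sqrt{H/d}\;D\log b\,\big(1-O((\log b)^{-1/2})\big).
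\]
Now $\log L=a/H\geq\eps^{-13}/2$ and $\log(4P)=O(\eps^{-3})$. Hence $\log b\geq c\eps^{-11}$ and $D\log b=(a/H)(1-O(\eps^2))$. It follows that
\[
\E\alpha\geq2a(Hd)^{-1/2}-O(\eps^4)=\beta a+\eps^{7/2}-O(\eps^4).
\]
By the Borell--TIS inequality, $|\alpha-\E\alpha|\leq\eps^4$, and so $\beta a\leq\alpha\leq3a$, with probability tending to $1$ as $d\to\infty$.

Let $w$ be the component orthogonal to $e$ of $Y_{j+1}/r_j$ at the maximizing time. The component of the process $Y_{j+1}$ orthogonal to $e$ is independent of $G'$. So $w$ is a centered Gaussian vector in $e^\perp$ with covariance $v^2\mathrm{Id}$. Thus $\E|w|=v\sqrt{d-1}+O(v)=\sigma+O(\eps^8)$ and $\operatorname{Var}|w|\leq v^2$. Therefore $||w|-\sigma|\leq\delta/2$ with probability tending to $1$. Finally,
\[
\Prob\Big(\max_{i\leq N}|\langle w,y_i\rangle|>\delta/2\Big)\leq2Ne^{-\delta^2/8v^2}\leq2\exp\big(\eps^{-3}-\eps^{-7}/16\big),
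\]
which tends to $0$. All these estimates are uniform in the data.
\end{proof}

\begin{lemma}\label{LGood}
Every vertex $(t,j)$ is a seed with probability at least $1-2e^{-d}$.
\end{lemma}

\begin{proof}
We begin with flatness. Let $X=X_{\ell_j,\ell'}$ with $\ell'\leq\infty$. At depth $h$ below $(t,j)$ there are at most $L^{h+1}$ pairs $(t',t'')$ to check, and $|t''-t'|\leq\ell_jL^{-h}$ for each. By (\ref{coarse}), the increment has second moment at most $10\eps^{15}L^{-h}r_j^2$. The ratio of the threshold $\eps^64^{-h}r_j$ to the square root of this bound is $\eps^{-3/2}(\sqrt L/4)^h/\sqrt{10}$. By (\ref{tail}) and $L\leq e^{\eps^2d}$,
\begin{equation}\label{flat}
\Prob\big(X\text{ is not flat below }(t,j)\big)\leq\sum_{h\geq0}L^{h+1}e^{-c\eps^{-3}(h+1)d}\leq e^{-3d}.
\end{equation}
Likewise, (\ref{U}) and (\ref{tail}) give $\Prob(|U_{j+1}(t')|>\eps^{11/2}r_j)\leq e^{-cd/\eps}\leq e^{-3d}$. Apply this bound, and (\ref{flat}) at level $j+1$, to each of the at most $L$ children. We find that a vertex fails to be regular with probability at most $e^{-2d}$.

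We now show by induction on $h$ that every vertex is $h$-good with probability at least $1-e^{-d}$. This is trivial for $h=0$. Whether $(t,j)$ is $h$-good depends only on the restriction of $W$ to
\[
\big\{(x,\zeta):\zeta\leq\ell_j,\ [x,x+\zeta)\cap[t,t+\ell_j]\neq\emptyset\big\}.
\]
The times of distinct children of $(t,j)$ are at least $2\ell_{j+1}$ apart, so the regions attached to the children are disjoint. They are also disjoint from the region that defines $Y_{j+1}$. Hence the events that the children are $h$-good are independent of each other and of $Y_{j+1}$.

Fix a tuple in $\mathcal N^{N+1}$. By Lemma \ref{LServe} and the induction hypothesis, in each block the maximizing child serves the tuple and is $h$-good with probability at least $\frac34(1-e^{-d})\geq\frac12$. These events are independent for the $P=N^2$ blocks. So $(t,j)$ fails to be $(h+1)$-good with probability at most
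\[
e^{-2d}+(3\eps^{-6})^{d(N+1)}\,2^{-N^2}\leq e^{-d},
\]
because $N$ exceeds any fixed power of $d$ when $d$ is large. This completes the induction. Letting $h\to\infty$, the vertex is good with probability at least $1-e^{-d}$. Together with (\ref{flat}) for $\ell'=\infty$, this proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

\bibitem{As} P. Assouad, Plongements lipschitziens dans $\R^n$, \emph{Bull. Soc. Math. France} 111 (1983).

\bibitem{BK} I. Benjamini and G. Kozma, Coupled but distant, arXiv:2412.16600.

\bibitem{CLRS} X. Chen, W. V. Li, J. Rosi\'nski and Q.-M. Shao, Large deviations for local times and intersection local times of fractional Brownian motions and Riemann--Liouville processes, \emph{Ann. Probab.} 39 (2011).

\bibitem{DLMX} R. C. Dalang, C. Y. Lee, C. Mueller and Y. Xiao, Multiple points of Gaussian random fields, \emph{Electron. J. Probab.} 26 (2021).

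\bibitem{DMX} R. C. Dalang, C. Mueller and Y. Xiao, Polarity of points for Gaussian random fields, \emph{Ann. Probab.} 45 (2017).

\bibitem{DGZ} J. Ding, E. Gwynne and Z. Zhuang, Percolation of thick points of the log-correlated Gaussian field in high dimensions, arXiv:2410.22075.

\bibitem{GHR} D. Geman, J. Horowitz and J. Rosen, A local time analysis of intersections of Brownian paths in the plane, \emph{Ann. Probab.} 12 (1984).

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{MY} C. G. Moreira and J.-C. Yoccoz, Stable intersections of regular Cantor sets with large Hausdorff dimensions, \emph{Ann. of Math.} 154 (2001).

\bibitem{MP} P. M\"orters and Y. Peres, \emph{Brownian Motion}, Cambridge University Press, 2010.

\bibitem{Ne} S. Newhouse, Nondensity of Axiom A(a) on $S^2$, \emph{Proc. Sympos. Pure Math.} 14 (1970).

\bibitem{NO} D. Nualart and S. Ortiz-Latorre, Intersection local time for two independent fractional Brownian motions, \emph{J. Theoret. Probab.} 20 (2007).

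\bibitem{Tak} S. Takenaka, Integral-geometric construction of self-similar stable processes, \emph{Nagoya Math. J.} 123 (1991).

\bibitem{Ta} M. Talagrand, Multiple points of trajectories of multiparameter fractional Brownian motion, \emph{Probab. Theory Related Fields} 112 (1998).

\bibitem{WX} D. Wu and Y. Xiao, Regularity of intersection local times of fractional Brownian motions, \emph{J. Theoret. Probab.} 23 (2010).

\bibitem{Ya} A. Yavicoli, Thickness and a gap lemma in $\R^d$, arXiv:2204.08428.

\end{thebibliography}

\end{document}
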